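\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\Pr{\mathrm{Pr}}
\def\Rfn{\mathrm{Rfn}}
\def\IS{I\Sigma_1}
\def\N{\mathbb{N}}

\begin{document}
\title{A Short Proof of the Provability Interpretation of Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2017, Akbar Tabatabai gave a provability semantics for $\mathbf{S4}$ in which nested boxes refer to different members of a hierarchy of arithmetical theories. He proved that $\mathbf{K4}$, $\mathbf{KD4}$, $\mathbf{S4}$, $\mathbf{GL}$ and $\mathbf{GLS}$ are the logics of five natural classes of models, and that no model validates $\mathbf{KD45}$. We give a short proof of this theorem, including strong completeness. All five completeness results come from one Solovay function, and clusters of Kripke models need no separate treatment. Soundness is proved without cut elimination.
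\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{G\"odel's Problem}
G\"odel \cite{G} explained intuitionistic logic by translating it into $\mathbf{S4}$ and reading the box as ``it is provable that''. He also saw that this cannot mean provability in one formal theory: $\mathbf{S4}$ proves both $\neg\Box\bot$ and $\Box\neg\Box\bot$, so the theory would be consistent and prove its own consistency. Solovay \cite{So} later showed that a single theory leads to $\mathbf{GL}$ and $\mathbf{GLS}$, and Artemov \cite{Art} interpreted $\mathbf{S4}$ by replacing boxes with explicit proofs.

Akbar Tabatabai \cite{AT} kept the provability predicates and gave up the single theory. His \emph{provability models} consist of a model $M$ of arithmetic and theories $T_0\subseteq T_1\subseteq\cdots$. Each occurrence of a box is assigned one of the $T_n$, with outer boxes receiving larger indices than inner ones. Thus $\Box\neg\Box\bot$ can say that $T_1$ proves the consistency of $T_0$.

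\subsection{The Main Idea and the Main Results}
We reprove the main theorem of that paper, \cite[Theorem 1.2]{AT}. The classes of models are defined precisely in the sections devoted to them.

\begin{thm}\label{main}
Each of the following logics is sound and strongly complete for the indicated class of provability models.
\begin{itemize}
\item[$(i)$] $\mathbf{K4}$, for all models.
\item[$(ii)$] $\mathbf{KD4}$, for the consistent models: according to $M$, each $T_n$ is consistent and $T_{n+1}$ proves this.
\item[$(iii)$] $\mathbf{S4}$, for the reflexive models: according to $M$, each $T_n$ is sound and $T_{n+1}$ proves reflection for $T_n$.
\item[$(iv)$] $\mathbf{GL}$, for the constant models: according to $M$, the $T_n$ coincide.
\item[$(v)$] $\mathbf{GLS}$, for the sound constant models.
\end{itemize}
Furthermore:
\begin{itemize}
\item[$(vi)$] No provability model validates an extension of $\mathbf{KD45}$.
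\end{itemize}
\end{thm}

We also recover the two sharper forms of $(iii)$ in \cite{AT}: completeness for each reflexive model based on $\N$, and uniform completeness. Item $(v)$ is proved there only for single formulas. The applications to propositional logics are not revisited here.

The obstacle to completeness is that a Solovay function needs an irreflexive frame, whereas $\mathbf{K4}$, $\mathbf{KD4}$ and $\mathbf{S4}$ need frames with clusters. In \cite{AT} this is overcome in two ways. For $\mathbf{K4}$, clusters are unravelled into paths and the uniform Solovay theorem is applied. For $\mathbf{S4}$, a finer hierarchy is inserted between the given theories, and the nodes of a cluster are distinguished by Boolean combinations of consistency statements. That construction is then repeated uniformly to get strong completeness.

Our idea is to attach a \emph{rank} to each node and to lower the rank at every step:
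\[
(x,r)\prec(y,s)\quad\text{iff}\quad xRy\ \text{ and }\ s<r .
\]
This is a strict order for every transitive $R$, so Solovay's construction applies. We arrange that $T_n$ refutes all positions of rank below $n$. For $\mathbf{K4}$ we add this as an axiom. For $\mathbf{S4}$ we let a proof in $T_s$ trigger the moves to rank $s$, and then it follows from reflection. Since indices decrease as one goes inside a formula, the ranks never run out while the formula is being evaluated. So $(x,r)$ behaves like $x$ for all formulas with indices below $r$.

Soundness of $\mathbf{K4}$, $\mathbf{KD4}$ and $\mathbf{S4}$ follows from one canonical model argument, in place of two inductions on cut-free proofs. Item $(vi)$ takes one application of the second incompleteness theorem. We assume only the finite model property of four standard logics and basic arithmetization. Solovay's completeness theorems are not assumed.

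\subsubsection*{Earlier Work}
The semantics and the theorem are due to \cite{AT}. Its sequel \cite{AT2} studies the language with indexed boxes, and the preprint version derives its completeness results from \cite{AT}. We know of no earlier simplification.

The techniques have the following sources. Lemma \ref{sol} is Solovay's construction \cite{So}, run on all finite models at once as in the uniform completeness theorem (see \cite{Bo}). The use of several theories in one such construction goes back to Carlson \cite{Ca}; see \cite{BS} for a recent treatment. Moves triggered by ever weaker theories, together with reflection, occur in Berarducci's work on interpretability \cite{Be} and in Woodin's universal algorithm \cite{Wo}. Hamkins \cite{Ha} used the latter to obtain $\mathbf{S4}$ as the modal logic of end-extensions of models of arithmetic. Lemma \ref{sound} adapts Fitting's semantic proof of realization for the logic of proofs \cite{Fi}. The pigeonhole argument for $\mathbf{GLS}$ is the one behind Goryachev's theorem on local reflection (see \cite{Bek}). Our contribution is the ranked order as a replacement for both cluster constructions of \cite{AT}, and the resulting proof.

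\section{Preliminaries}
This section fixes the facts we assume and carries out the only self-referential construction of the paper.

\subsection{Modal Logics}
Formulas are built from countably many atoms and $\bot,\top$ by $\neg,\wedge,\vee,\to,\Box$, and $\Diamond$ abbreviates $\neg\Box\neg$. The logics $\mathbf{KD4}$, $\mathbf{S4}$ and $\mathbf{GL}$ are the normal extensions of $\mathbf{K4}$ by $\neg\Box\bot$, by $\Box p\to p$ and by $\Box(\Box p\to p)\to\Box p$, respectively. The logic $\mathbf{KD45}$ extends $\mathbf{KD4}$ by $\neg\Box p\to\Box\neg\Box p$. The logic $\mathbf{GLS}$ is the closure under modus ponens of $\mathbf{GL}$ and all formulas $\Box B\to B$. We write $\Gamma\vdash_L A$ if $L\vdash\bigwedge\Delta\to A$ for some finite $\Delta\subseteq\Gamma$.

A \emph{$\mathbf{K4}$-model} is a transitive Kripke model. It is a \emph{$\mathbf{KD4}$-model} if every node has a successor, an \emph{$\mathbf{S4}$-model} if it is reflexive, and a \emph{$\mathbf{GL}$-model} if it is finite and irreflexive. In a \emph{finite} model we also require that only finitely many atoms are true anywhere.

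\begin{thm}[see \cite{Bo,CZ}]\label{fmp}
Let $L$ be $\mathbf{K4}$, $\mathbf{KD4}$, $\mathbf{S4}$ or $\mathbf{GL}$. The theorems of $L$ hold at every node of every $L$-model. Every $L$-consistent formula holds at some node of a finite $L$-model.
\end{thm}

\subsection{Arithmetic}
A \emph{theory} is an r.e.\ arithmetical theory $T$, given with its usual $\Sigma_1$ provability predicate $\Pr_T$, which contains $\IS$ provably in $\IS$. We write $\Pr$ for $\Pr_{\IS}$, and $\Rfn(T)$ for the set of all sentences $\Pr_T(\phi)\to\phi$. We use the diagonal lemma, the $\Sigma_1$ truth definition, the formalized deduction theorem and the following facts (see \cite{Bo,HP}).
\begin{itemize}
\item $\IS$ proves all true $\Sigma_1$ sentences, and it proves that $\Pr_T$ is closed under modus ponens.
\item ($\Sigma_1$-completeness) $\IS\vdash\phi\to\Pr_T(\phi)$ for every $\Sigma_1$ sentence $\phi$.
\item (L\"ob) $\IS\vdash\Pr_T(\Pr_T(\phi)\to\phi)\to\Pr_T(\phi)$.
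\end{itemize}
Consequently, $\IS$ proves every theorem of $\mathbf{GL}$ when atoms are replaced by sentences and $\Box$ by $\Pr_T$.

\subsection{Solovay's Construction}
The usual construction still works if every node has its own theory.

Let $(P,\prec)$ be a primitive recursive strict partial order with a distinguished element $o$, and put ${\uparrow}a=\{b\mid a\preceq b\}$. Call the order \emph{admissible} if ${\uparrow}a$ is finite for all $a\neq o$, and $\IS\vdash\forall u\,(a\prec u\to\bigvee_{b\succ a}u=b)$ whenever ${\uparrow}a$ is finite.

\begin{lem}\label{sol}
Let $(P,\prec,o)$ be admissible. Let $U_a$, for $a\in P$, be $\Sigma_1$-sound theories such that the formula $\Pr_{U_a}$ is computable from $a$. There is a formula $\lambda(u)$ such that, with $\lambda_a=\lambda(\bar a)$:
\begin{itemize}
\item[(S1)] $\IS\vdash\lambda(u)\wedge\lambda(v)\to u=v$.
\item[(S2)] $\IS\vdash\lambda_a\to\Pr(\bigvee_{b\succeq a}\lambda_b)$, if ${\uparrow}a$ is finite.
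\item[(S3)] $\IS\vdash\lambda_a\to\Pr_{U_a}(\neg\lambda_a)$, if $a\neq o$.
\item[(S4)] $\IS\vdash\lambda_a\to\neg\Pr_{U_b}(\neg\lambda_b)$, if $a\prec b$.
\item[(S5)] $\lambda_o$ is true, and $U_b+\lambda_b$ is consistent for all $b\succ o$.
\end{itemize}
\end{lem}
\begin{proof}
Using the $\Sigma_1$ truth definition, choose a bounded formula $\theta$ such that $\IS\vdash\exists w\,\theta(\bar a,z,w)\leftrightarrow\Pr_{U_a}(z)$ for each $a\in P$. Define $h(0)=o$ and
\[
h(t+1)=\begin{cases}
b&\text{if } t=\langle b,w,v\rangle,\ h(t)\prec b\text{ and }\theta(b,\ulcorner\neg\lambda_b\urcorner,w),\\
h(t)&\text{otherwise.}
\end{cases}
\]
This is primitive recursive in $t$ and the code of $\lambda$. So the diagonal lemma gives a $\lambda$ with $\IS\vdash\lambda(u)\leftrightarrow\exists t\,\forall t'\geq t\ h(t')=u$.

Item (S1) is immediate. For (S3), the first step at which $h$ takes the value $a$ supplies a witness for $\Pr_{U_a}(\neg\lambda_a)$. For (S4), suppose that $h$ stays at $a$ from $t$ on and that $w$ witnesses $\Pr_{U_b}(\neg\lambda_b)$. Then $h$ moves to $b$ at the step $\langle b,w,t\rangle\geq t$, a contradiction.

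For finite ${\uparrow}a$ we have
\begin{equation}\label{limit}
\IS\vdash\exists t\,(h(t)=a)\to\bigvee_{b\succeq a}\lambda_b,
\end{equation}
by external induction on the size of ${\uparrow}a$. Indeed, either $h$ stays at $a$, or it moves to one of the finitely many $b\succ a$, to which the induction hypothesis applies. Since $\lambda_a$ implies the $\Sigma_1$ sentence $\exists t\,(h(t)=a)$, item (S2) follows by $\Sigma_1$-completeness.

Finally, suppose that $h$ leaves $o$ in $\N$. By (\ref{limit}), it stays at some $a\neq o$ from some $t$ on. Then $U_a$ proves $h(\bar t)=a$, and by (S3) it proves $\neg\lambda_a$. So it proves the false $\Sigma_1$ sentence $\exists t'\geq\bar t\ h(t')\neq a$, which is impossible. Hence $\lambda_o$ is true, and (S4) gives the rest of (S5).
\end{proof}

\section{Provability Models}
We recall the semantics of \cite{AT}, and then give one criterion for soundness and one for completeness.

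\subsection{Definitions and Examples}
\begin{dfn}
A \emph{hierarchy} is a sequence $\{T_n\}$ of theories such that, for each $n$, $\IS$ proves $T_n\subseteq T_{n+1}$. We write $\Pr_n$ for $\Pr_{T_n}$. A \emph{provability model} is a pair $(M,\{T_n\})$ of a model $M\vDash\IS$ and a hierarchy.
\end{dfn}

In \cite{AT}, a formula is first \emph{expanded} by inserting disjunctions under its boxes, and a \emph{witness} then assigns numbers to the boxes. We record the two steps in one object.

\begin{dfn}
An \emph{indexed formula} is a formula with boxes $\Box_n$, in which the index of each box exceeds all indices in its scope. The \emph{instances} of a modal formula are the following indexed formulas.
\begin{itemize}
\item An atom, $\bot$ or $\top$ is its own only instance.
\item If $F$ and $G$ are instances of $B$ and $C$, then $\neg F$ is an instance of $\neg B$, and $F\circ G$ is an instance of $B\circ C$ for $\circ\in\{\wedge,\vee,\to\}$.
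\item If $F_1,\dots,F_k$ are instances of $B$, $k\geq1$, and $n$ exceeds their indices, then $\Box_n(F_1\vee\dots\vee F_k)$ is an instance of $\Box B$.
\end{itemize}
A \emph{substitution} $\sigma$ maps atoms to arithmetical sentences. Given a hierarchy, $F^\sigma$ is obtained from $F$ by applying $\sigma$ and reading $\Box_n$ as $\Pr_n$.
\end{dfn}

\begin{dfn}\label{truth}
Let $\mathcal C$ be a class of provability models and $\Gamma$ a possibly infinite sequence of formulas. We write $\mathcal C\vDash\Gamma\Rightarrow A$ if one can choose a nonempty finite set of instances for $A$ and for each entry of $\Gamma$ with the following property. For every $(M,\{T_n\})\in\mathcal C$ and every $\sigma$, if $M\vDash F^\sigma$ for all instances $F$ chosen for $\Gamma$, then $M\vDash G^\sigma$ for some instance $G$ chosen for $A$.

A formula is \emph{true in a model} if this holds for empty $\Gamma$ and the class consisting of that model. A model \emph{validates} a logic if each theorem of the logic is true in it. A logic $L$ is \emph{sound} for $\mathcal C$ if $\Gamma\vdash_LA$ implies $\mathcal C\vDash\Gamma\Rightarrow A$, and \emph{strongly complete} if the converse holds.
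\end{dfn}

\begin{exam}\label{ex}
Let $T_0=\IS$ and $T_{n+1}=T_n+\Rfn(T_n)$. These theories are sound, and $\Pr_n$ is computable from $n$. The instance $\Box_1(\Box_0p\to p)$ shows that $\Box(\Box p\to p)$ is true in $(\N,\{T_n\})$.
\end{exam}

\subsection{A Criterion for Soundness}
Fix a class $\mathcal C$. Let $\Lambda_{\mathcal C}$ be the set of indexed formulas $F$ for which there is an $n$ such that
\[
M\vDash F^\sigma\wedge\Pr_n(F^\sigma)\quad\text{for all }(M,\{T_n\})\in\mathcal C\text{ and all }\sigma .
\]
If one $n$ works, so does every larger one. Hence:
\begin{itemize}
\item[(a)] $\Lambda_{\mathcal C}$ is closed under modus ponens. It contains each $F$ such that $\IS\vdash F^\sigma$ for all hierarchies and all $\sigma$, and in particular all tautologies.
\item[(b)] If $F\in\Lambda_{\mathcal C}$, then $\Box_nF\in\Lambda_{\mathcal C}$ for all large $n$, by $\Sigma_1$-completeness.
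\end{itemize}
Define a Kripke model $K_{\mathcal C}$ as follows. Its nodes are the maximal propositionally consistent sets of indexed formulas that include $\Lambda_{\mathcal C}$. An atom is true at $x$ if it belongs to $x$. We put $xRy$ if $F\in y$ whenever $\Box_nF\in x$ for some $n$. This relation is transitive, since $\Box_nF\to\Box_{n+1}\Box_nF$ is in $\Lambda_{\mathcal C}$ by (a).

\begin{lem}\label{sound}
\begin{itemize}
\item[$(i)$] For each node $x$ of $K_{\mathcal C}$ and each modal formula $B$, there is an instance $F$ of $B$ such that $F\in x$ iff $x\Vdash B$.
\item[$(ii)$] If all theorems of $L$ hold at all nodes of $K_{\mathcal C}$, then $L$ is sound for $\mathcal C$.
\end{itemize}
\end{lem}
\begin{proof}
$(i)$ We use induction on $B$. The atomic and Boolean cases are immediate.

If $x\nVdash\Box B$, some successor of $x$ falsifies $B$, and so omits an instance $F$ of $B$. For large $n$, $\Box_nF$ is an instance of $\Box B$ that is not in $x$.

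If $x\Vdash\Box B$, every successor of $x$ contains an instance of $B$. Therefore
\[
\Lambda_{\mathcal C}\cup\{F\mid\Box_nF\in x\text{ for some }n\}\cup\{\neg G\mid G\text{ is an instance of }B\}
\]
is propositionally inconsistent. So there are finitely many $\Box_{n_i}F_i\in x$ and instances $G_1,\dots,G_k$ of $B$, with $k\geq 1$, such that $H=\bigwedge_iF_i\to\bigvee_jG_j$ is in $\Lambda_{\mathcal C}$. By (b) and (a), for large $n$ the set $\Lambda_{\mathcal C}$ contains
\[
\Box_nH\qquad\text{and}\qquad\Box_nH\wedge\bigwedge_i\Box_{n_i}F_i\to\Box_n\bigvee_jG_j .
\]
Thus $x$ contains the instance $\Box_n\bigvee_jG_j$ of $\Box B$.

$(ii)$ Let $\Gamma\vdash_LA$. Every node satisfies $A$ or falsifies a member of $\Gamma$. By $(i)$, it contains an instance of $A$ or omits an instance of a member of $\Gamma$. By propositional compactness, $\Lambda_{\mathcal C}$ contains some $\bigwedge_iF_i\to\bigvee_jG_j$, where the $F_i$ are instances of members of $\Gamma$ and the $G_j$ are instances of $A$. Choose these, and choose an arbitrary instance wherever Definition \ref{truth} still requires one.
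\end{proof}

\subsection{A Criterion for Completeness}
A model $(M,\{T_n\})$ \emph{realizes} a set $\Phi$ of modal formulas under $\sigma$ if $M\vDash F^\sigma$ for \emph{every} instance $F$ of every member of $\Phi$. If some model in $\mathcal C$ realizes $\Gamma\cup\{\neg A\}$, then $\mathcal C\nvDash\Gamma\Rightarrow A$. So to prove strong completeness of $L$, it suffices to realize each $L$-consistent set in $\mathcal C$.

\begin{dfn}
Fix a hierarchy and a substitution $*$. A \emph{labelling of height $N$} of a finite Kripke model $K$ is a family of sentences $S_{x,r}$, for $x\in K$ and $r\leq N$, such that $\IS$ proves:
\begin{itemize}
\item[(L1)] $S_{x,r}\to p^*$ if $x\Vdash p$, and $S_{x,r}\to\neg p^*$ if $x\nVdash p$, for each atom $p$;
\item[(L2)] $S_{x,r}\to\Pr_n(\bigvee\{S_{y,s}\mid xRy,\ n\leq s\leq N\})$, if $n<r$;
\item[(L3)] $S_{x,r}\to\neg\Pr_n(\neg S_{y,n})$, if $n<r$ and $xRy$.
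\end{itemize}
\end{dfn}

\begin{lem}\label{tl}
Given such a labelling, let $F$ be an instance of $B$ with all indices below $r\leq N$. Then $\IS$ proves $S_{x,r}\to F^*$ if $x\Vdash B$, and $S_{x,r}\to\neg F^*$ if $x\nVdash B$.
\end{lem}
\begin{proof}
We use induction on $B$. Atoms are covered by (L1), and the Boolean cases are immediate. Let $F=\Box_nG$ be an instance of $\Box C$. Then $n<r$, and $G$ is a nonempty disjunction of instances of $C$ with indices below $n$.

If $x\Vdash\Box C$, then $\IS\vdash S_{y,s}\to G^*$ whenever $xRy$ and $n\leq s\leq N$. So (L2) gives $S_{x,r}\to\Pr_n(G^*)$. Otherwise, choose $y$ with $xRy$ and $y\nVdash C$. Then $\IS\vdash G^*\to\neg S_{y,n}$, and (L3) gives $S_{x,r}\to\neg\Pr_n(G^*)$.
\end{proof}

\begin{lem}\label{comp}
Let $L$ be as in Theorem \ref{fmp}, and fix $\{T_n\}$ and $*$. Suppose that, for every $N$, every finite $L$-model has a labelling of height $N$ in which all the theories $T_N+S_{x,N}$ are consistent. Then every $L$-consistent set $\Phi$ is realized under $*$ by some $(M,\{T_n\})$ with $M\vDash\bigcup_nT_n$.
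\end{lem}
\begin{proof}
Consider finitely many instances $F_i$ of members of $\Phi$. These members hold together at a node $x$ of a finite $L$-model. For all large $N$, the consistent theory $T_N+S_{x,N}$ proves every $F_i^*$, by Lemma \ref{tl}. Compactness now gives $M$.
\end{proof}

\section{The Logic \textbf{K4}}
Let $\mathbf{PrM}$ be the class of all provability models. Here we are free to design the hierarchy, so we make $T_n$ say that the rank does not fall below $n$.

\subsection{Soundness}
\begin{thm}[Soundness]
If $\Gamma\vdash_{\mathbf{K4}}A$, then $\mathbf{PrM}\vDash\Gamma\Rightarrow A$.
\end{thm}
\begin{proof}
The model $K_{\mathbf{PrM}}$ is transitive, so Lemma \ref{sound}$(ii)$ applies.
\end{proof}

\subsection{Completeness}
Let $(W,R,\Vdash)$ be the disjoint union of all finite transitive models, coded primitive recursively, with $xRy$ expressed as membership of $y$ in a finite list computed from $x$.

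\begin{dfn}\label{rank}
The \emph{ranked order} consists of the pairs in $W\times\N$ and a new least element $o$, with
\[
(x,r)\prec(y,s)\quad\text{iff}\quad xRy\ \text{ and }\ s<r .
\]
We call $r$ the \emph{rank} of $(x,r)$. Given $\lambda$ from Lemma \ref{sol}, we write $\lambda_{x,r}$ for $\lambda_{(x,r)}$ and put
\[
p^*=\exists y\in W\,\exists s\,(\lambda(\langle y,s\rangle)\wedge y\Vdash p).
\]
\end{dfn}
The ranked order is admissible, since the successors of a pair form a finite list computed primitive recursively from it. By (S1), the sentences $\lambda_{x,r}$ satisfy (L1).

\begin{thm}[Strong Completeness]\label{k4}
Every $\mathbf{K4}$-consistent set is realized by a provability model. Hence $\mathbf{PrM}\vDash\Gamma\Rightarrow A$ implies $\Gamma\vdash_{\mathbf{K4}}A$.
\end{thm}
\begin{proof}
Apply Lemma \ref{sol} to the ranked order, with $U_a=\IS$ for all $a$. Let
\[
T_n=\IS+\{\forall y\in W\,\neg\lambda(\langle y,\bar s\rangle)\mid s<n\}.
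\]
We check the hypothesis of Lemma \ref{comp} for $S_{x,r}=\lambda_{x,r}$.

By (S2) and (S3), $\lambda_{x,r}$ implies $\Pr(\bigvee\{\lambda_{y,s}\mid xRy,\ s<r\})$. Since $T_n$ refutes the disjuncts with $s<n$, we get (L2).

By (S1), $\IS+\lambda_{y,n}$ proves the finitely many additional axioms of $T_n$. So $\IS\vdash\Pr_n(\neg\lambda_{y,n})\to\Pr(\neg\lambda_{y,n})$. Now (L3) follows from (S4), and the consistency of $T_N+\lambda_{x,N}$ follows from (S5).
\end{proof}

\section{The Logic \textbf{KD4}}
The conditions that define the next class are themselves instances of modal formulas, so no new construction is needed.

\begin{dfn}
The class $\mathbf{Cons}$ of \emph{consistent} models consists of those in which $M\vDash\neg\Pr_n(\bot)\wedge\Pr_{n+1}(\neg\Pr_n(\bot))$ for all $n$.
\end{dfn}

\begin{thm}[Soundness]
If $\Gamma\vdash_{\mathbf{KD4}}A$, then $\mathbf{Cons}\vDash\Gamma\Rightarrow A$.
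\end{thm}
\begin{proof}
The set $\Lambda_{\mathbf{Cons}}$ contains every $\neg\Box_n\bot$, and hence the negation of every instance of $\Box\bot$. By Lemma \ref{sound}$(i)$, no node of $K_{\mathbf{Cons}}$ satisfies $\Box\bot$. So $K_{\mathbf{Cons}}$ is a $\mathbf{KD4}$-model, and Lemma \ref{sound}$(ii)$ applies.
\end{proof}

\begin{thm}[Strong Completeness]
If $\mathbf{Cons}\vDash\Gamma\Rightarrow A$, then $\Gamma\vdash_{\mathbf{KD4}}A$.
\end{thm}
\begin{proof}
If $\Phi$ is $\mathbf{KD4}$-consistent, then $\Phi\cup\{\neg\Box\bot,\Box\neg\Box\bot\}$ is $\mathbf{K4}$-consistent. By Theorem \ref{k4}, some model realizes it. That model satisfies all the instances $\neg\Box_n\bot$ and $\Box_{n+1}\neg\Box_n\bot$, so it belongs to $\mathbf{Cons}$.
\end{proof}

\section{The Logic \textbf{S4}}
In this section the hierarchy is given in advance. Reflection will supply the bound on ranks that we added as an axiom for $\mathbf{K4}$.

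\subsection{Soundness}
\begin{dfn}
The class $\mathbf{Ref}$ of \emph{reflexive} models consists of those in which $M$ satisfies $\Pr_n(\phi)\to\phi$ and $\Pr_{n+1}(\Pr_n(\phi)\to\phi)$ for all $n$ and all sentences $\phi$.
\end{dfn}

\begin{thm}[Soundness]
If $\Gamma\vdash_{\mathbf{S4}}A$, then $\mathbf{Ref}\vDash\Gamma\Rightarrow A$.
\end{thm}
\begin{proof}
Every indexed formula $\Box_nF\to F$ is in $\Lambda_{\mathbf{Ref}}$. So $K_{\mathbf{Ref}}$ is reflexive, and Lemma \ref{sound}$(ii)$ applies.
\end{proof}

\subsection{Completeness}
Call a hierarchy \emph{reflexive} if $(\N,\{T_n\})\in\mathbf{Ref}$. This means that each $T_n$ is sound and $T_{n+1}\vdash\Rfn(T_n)$.

\begin{lem}\label{s4}
Let $\{T_n\}$ be reflexive, let $K\subseteq W$ be a finite $\mathbf{S4}$-model, and let $N\in\N$. Suppose that $\lambda$ is obtained from Lemma \ref{sol} with $U_{(y,s)}=T_s$, either for the ranked order or for its finite suborder $K\times\{0,\dots,N\}$ with a pair of rank $N$ as $o$. Then, with $*$ as in Definition \ref{rank}, the sentences $\lambda_{x,r}$ form a labelling of $K$ of height $N$.
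\end{lem}
\begin{proof}
Condition (L1) follows from (S1), and (L3) is a case of (S4). For (L2), let $n<r\leq N$. Since $xRx$, item (S2) gives
\[
\IS\vdash\lambda_{x,r}\to\Pr\Big(\bigvee\{\lambda_{y,s}\mid xRy,\ s\leq r\}\Big).
\]
If $s<n$, then $T_n$ proves $\lambda_{y,s}\to\Pr_s(\neg\lambda_{y,s})$ by (S3), and $\Pr_s(\neg\lambda_{y,s})\to\neg\lambda_{y,s}$ by reflection. So $T_n$ refutes the disjuncts with $s<n$, and (L2) follows.
\end{proof}

\begin{thm}[Completeness]
Let $\{T_n\}$ be any reflexive hierarchy. If $A$ is true in $(\N,\{T_n\})$, then $\mathbf{S4}\vdash A$.
\end{thm}
\begin{proof}
Suppose that $A$ fails at a node $x$ of a finite $\mathbf{S4}$-model $K$. Given finitely many instances $G_j$ of $A$, take $N$ above their indices. Apply Lemma \ref{s4} to $K\times\{0,\dots,N\}$ with $o=(x,N)$. The sentence $\lambda_{x,N}$ is true by (S5), and it implies every $\neg G_j^*$ by Lemma \ref{tl}. So $A$ is not true in $(\N,\{T_n\})$.
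\end{proof}

\subsection{Uniform and Strong Completeness}
The next theorem applies in particular to the uniformly reflexive hierarchies of sound theories considered in \cite{AT}.

\begin{thm}[Uniform Strong Completeness]
Let $\{T_n\}$ be a reflexive hierarchy with $\Pr_n$ computable from $n$. There is a substitution $*$ under which every $\mathbf{S4}$-consistent set is realized by some $(M,\{T_n\})\in\mathbf{Ref}$ with $M\vDash\bigcup_nT_n$. Consequently, $\mathbf{Ref}\vDash\Gamma\Rightarrow A$ implies $\Gamma\vdash_{\mathbf{S4}}A$.
\end{thm}
\begin{proof}
Apply Lemma \ref{sol} to the ranked order, with $U_{(y,s)}=T_s$ and $U_o=T_0$. Lemma \ref{s4} and (S5) give the hypothesis of Lemma \ref{comp}. The resulting model is reflexive: $\Pr_n(\phi)\to\phi$ is a theorem of $T_{n+1}$, so $M$ satisfies both it and the true $\Sigma_1$ sentence stating its provability. For the last assertion, use the hierarchy of Example \ref{ex}.
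\end{proof}

\section{The Logics \textbf{GL} and \textbf{GLS}}
When the theories coincide, indices no longer matter and we are back in Solovay's setting. As in \cite{AT}, completeness could now be read off from his theorems. We derive it from the lemmas already proved.

\subsection{The Case \textbf{GL}}
\begin{dfn}
The class $\mathbf{Cst}$ of \emph{constant} models consists of those in which $M$ satisfies $\Pr_m(\phi)\leftrightarrow\Pr_n(\phi)$ and $\Pr_0(\Pr_m(\phi)\leftrightarrow\Pr_n(\phi))$ for all $m$, $n$ and all sentences $\phi$. The class $\mathbf{sCst}$ of \emph{sound constant} models consists of the constant models in which $M\vDash\Rfn(T_n)$ for all $n$.
\end{dfn}
For a modal formula $B$ without indices, let $B^\sigma$ be obtained by applying $\sigma$ and reading every box as $\Pr_0$.

\begin{lem}\label{erase}
In a constant model, $M\vDash F^\sigma\leftrightarrow B^\sigma$ for every instance $F$ of $B$.
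\end{lem}
\begin{proof}
Let $\Theta=\{\phi\mid M\vDash\phi\wedge\Pr_0(\phi)\}$. This set contains the theorems of $\IS$ and all sentences $\Pr_n(\phi)\leftrightarrow\Pr_0(\phi)$. It is closed under modus ponens and, by $\Sigma_1$-completeness, under passing from $\phi$ to $\Pr_0(\phi)$. So if $\phi\leftrightarrow\psi$ is in $\Theta$, then so is $\Pr_n(\phi)\leftrightarrow\Pr_0(\psi)$. By induction on $B$, the sentence $F^\sigma\leftrightarrow B^\sigma$ is in $\Theta$.
\end{proof}

\begin{thm}[Soundness]\label{glsound}
If $\Gamma\vdash_{\mathbf{GL}}A$, then $\mathbf{Cst}\vDash\Gamma\Rightarrow A$.
\end{thm}
\begin{proof}
We have $M\vDash B^\sigma$ for every theorem $B$ of $\mathbf{GL}$. By Lemma \ref{erase}, any choice of instances works.
\end{proof}

\begin{thm}[Uniform Strong Completeness]\label{gl}
Let $T$ be a $\Sigma_1$-sound theory and $T_n=T$ for all $n$. There is a substitution $*$ under which every $\mathbf{GL}$-consistent set is realized by some $(M,\{T_n\})$ with $M\vDash T$. Consequently, $\mathbf{Cst}\vDash\Gamma\Rightarrow A$ implies $\Gamma\vdash_{\mathbf{GL}}A$.
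\end{thm}
\begin{proof}
Take the union of the irreflexive finite models that make up $W$, ordered by $R$, and add a least element $o$. Apply Lemma \ref{sol} with $U_a=T$ for all $a$. Put $p^*=\exists y\in W\,(\lambda(y)\wedge y\Vdash p)$ and $S_{x,r}=\lambda_x$. Then (S1) gives (L1), items (S2) and (S3) give (L2), and (S4) gives (L3). By (S5), Lemma \ref{comp} applies. The resulting model is plainly constant.
\end{proof}

\subsection{The Case \textbf{GLS}}
\begin{thm}[Soundness]
If $\Gamma\vdash_{\mathbf{GLS}}A$, then $\mathbf{sCst}\vDash\Gamma\Rightarrow A$.
\end{thm}
\begin{proof}
Argue as for Theorem \ref{glsound}, noting that $M$ now also satisfies every sentence $(\Box B\to B)^\sigma$.
\end{proof}

\begin{thm}[Strong Completeness]
If $\mathbf{sCst}\vDash\Gamma\Rightarrow A$, then $\Gamma\vdash_{\mathbf{GLS}}A$.
\end{thm}
\begin{proof}
Let $T_n=\IS$ for all $n$, take $*$ from Theorem \ref{gl}, and let $\Phi$ be $\mathbf{GLS}$-consistent. By Lemma \ref{erase}, it suffices to show that $\IS+\Rfn(\IS)+\{B^*\mid B\in\Phi\}$ is consistent. Suppose not. Then, for some conjunction $C$ of members of $\Phi$ and some sentences $\phi_1,\dots,\phi_k$,
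\[
\IS\vdash C^*\to\bigvee_{i=1}^k(\Pr(\phi_i)\wedge\neg\phi_i).
\]
Take atoms $p_1,\dots,p_k$ not in $C$, and put
\[
D=C\to\bigvee_{i=1}^k(\Box p_i\wedge\neg p_i),\qquad C_0=C,\qquad C_{j+1}=C\wedge\Diamond C_j .
\]
Then $\mathbf{GL}\vdash D\wedge\Box D\to\neg C_k$. For otherwise some transitive model has a chain $x_0R\cdots Rx_k$ of nodes satisfying $C$ and $D$. Two of these $k+1$ nodes satisfy the same formula $\Box p_i\wedge\neg p_i$, which is impossible since one sees the other.

Substituting $\phi_i$ for $p_i$ and using $*$ for the other atoms, we get $\IS\vdash\neg C_k^*$. By Theorem \ref{gl} and Lemma \ref{erase}, $\mathbf{GL}\vdash\neg C_k$. But $\mathbf{GLS}$ proves $B\to\Diamond B$ for every $B$, so it proves $C\to C_k$. Hence $\mathbf{GLS}\vdash\neg C$, a contradiction.
\end{proof}

\begin{rem}
For a single formula one can even take $M=\N$, as noted in \cite{AT}. In view of Lemma \ref{erase}, that refinement is exactly Solovay's second theorem \cite{So}. It is not part of Theorem \ref{main}, and we do not reprove it.
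\end{rem}

\section{The Extensions of \textbf{KD45}}
The axiom $\mathbf 5$ forces some theory of the hierarchy to prove its own inconsistency, and the axiom $\mathbf D$ forbids this.

\begin{thm}
No provability model validates $\mathbf{KD45}$, or any extension of it.
\end{thm}
\begin{proof}
Suppose that $(M,\{T_n\})$ validates $\mathbf{KD45}$. Up to repetitions of $p$ in disjunctions, the instances of $\neg\Box p\to\Box\neg\Box p$ have the form
\[
\neg\Box_ap\to\Box_b\bigvee_j\neg\Box_{c_j}p .
\]
Let $n$ bound the indices in the finitely many instances that make this axiom true in the model, and substitute $\phi=\Pr_n(\bot)$ for $p$. By $\Sigma_1$-completeness, $\IS\vdash\neg\Pr_{c_j}(\phi)\to\neg\phi$. Since $a,b\leq n$, whichever instance holds in $M$ gives
\[
M\vDash\neg\Pr_n(\phi)\to\Pr_n(\neg\phi).
\]
By L\"ob's theorem for $\bot$, $\Pr_n(\neg\phi)$ implies $\phi$, which in turn implies $\Pr_n(\phi)$. Therefore $M\vDash\Pr_n(\Pr_n(\bot))$.

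Now consider the theorem $\neg\Box^{n+2}\bot$ of $\mathbf{KD45}$. Each of its instances has the form $\neg\Box_a\bigvee_j\Box_{b_j}H_j$, where each $H_j$ contains $n$ nested boxes. So $a>b_j\geq n$. Hence $\IS\vdash\Pr_n(\bot)\to\Pr_{b_j}(H_j^\sigma)$, and
\[
M\vDash\Pr_a\Big(\bigvee_j\Pr_{b_j}(H_j^\sigma)\Big).
\]
Thus every instance of this theorem is false in $M$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
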